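\documentclass{article}
\title{Connected Sums from Knots in Homology Spheres:\\ Rank and Slope Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\mathrm{Spin^c}}
\newcommand{\HFred}{HF_{red}}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Howie and of Gordon and Luecke, surgery on a knot in $S^3$ has at most two connected summands with non-trivial homology, and at most one if the slope is not an integer. We determine how far this can fail in other manifolds. Suppose a surgery of slope $\pm N/u$ on a knot in an integer homology sphere $Z$ is homology cobordant to a connected sum whose summands have first homology of orders $p_1,\dots,p_m$. We show that the reduced Heegaard Floer homology of $Z$ is at least as large as that of the Brieskorn sphere $\Sigma(p_1,\dots,p_m,u)$. This is sharp for every choice of these numbers. It implies that both theorems hold in $Z$ outside a finite set of slopes that does not depend on the knot. We also prove an asymptotic version in every rational homology sphere, and deduce that a crossing change on a given knot cannot create two summands of large determinant.
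\end{abstract}

\section{Introduction}

Let $K$ be a knot in a closed oriented $3$-manifold $Z$, and suppose that some Dehn surgery on $K$ splits as a connected sum. We ask how many of the summands can carry homology, and how much. Write $|Y|$ for the order of $H_1(Y;\Z)$, and call a surgery \emph{integral} if its slope meets the meridian of $K$ once. For knots in $S^3$ there is a classical answer.

\begin{theorem}[\cite{Howie,GL}]\label{thm:classical}
If $Y_1\#\cdots\#Y_m$ is obtained by surgery on a knot in $S^3$, then at most two of the $Y_j$ have non-trivial first homology. If the surgery is not integral, then at most one does.
\end{theorem}

The first statement follows from Howie's solution of the Scott--Wiegold problem: a free product of three non-trivial cyclic groups is not the normal closure of one element. The second is due to Gordon and Luecke. Both proofs depend on the ambient manifold being $S^3$, and both statements fail in other homology spheres. For pairwise coprime $p_1,\dots,p_m,u$, let $K$ be the fiber of multiplicity $u$ in the Brieskorn sphere $\Sigma(p_1,\dots,p_m,u)$. Surgery on $K$ along the slope of a regular fiber gives
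\begin{equation}\label{eq:model}
L(p_1,q_1)\#\cdots\#L(p_m,q_m)
\end{equation}
for some $q_j$ \cite{Heil}, and this slope is $\pm p_1\cdots p_m/u$. The ambient manifold changes with the summands in these examples, which raises the following problem.

\begin{question}\label{q:main}
How badly can Theorem \ref{thm:classical} fail for knots in a fixed rational homology sphere $Z$? In particular, if $Z$ is an integer homology sphere, can it fail for infinitely many slopes as the knot varies?
\end{question}

We do not know a place where the question is posed in this generality, but special cases have been studied with Floer homology. Greene \cite{Greene} determined the surgeries on knots in $S^3$ that are connected sums of lens spaces. The result closest to ours is due to Caudell \cite{Caudell}, who showed that a regular fiber is the only knot in the Poincar\'e sphere with a surgery to a sum of more than two lens spaces. These arguments use lattice embeddings, and they need lens space summands. Surgeries with arbitrary summands are treated in \cite{HLZ,Meier,BD}, for knots in $S^3$. There the $d$-invariants of a surgery are given by a formula of Ni and Wu, which is not available when the ambient manifold has non-trivial reduced Floer homology \cite{HLL}.

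We answer Question \ref{q:main} with no assumption on the knot or on the summands. For integer homology spheres, the examples \eqref{eq:model} turn out to be the most economical ones. Entries equal to $1$ are dropped from the symbol of a Brieskorn sphere, and the symbol denotes $S^3$ if at most two entries remain.

\begin{theorem}\label{thm:rank}
Let $K$ be a knot in an integer homology sphere $Z$, and let $N,u\geq 1$ be coprime. Suppose that $Z_{\pm N/u}(K)$ is homology cobordant to $Y_1\#\cdots\#Y_m$, and put $p_j=|Y_j|$. Then
\[
\dim \HFred(Z)\;\geq\;\dim\HFred\big(\Sigma(p_1,\dots,p_m,u)\big).
\]
\end{theorem}

The surgeries \eqref{eq:model} give equality for every choice of $p_1,\dots,p_m,u$. Estimating the right-hand side, we find that Theorem \ref{thm:classical} holds in $Z$ for all but finitely many slopes, uniformly in the knot.

\begin{corollary}\label{cor:slopes}
In the situation of Theorem \ref{thm:rank}, suppose that exactly $k$ of the numbers $p_1,\dots,p_m,u$ exceed $1$. If $k\geq3$, then
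\[
Nu\leq 83\dim\HFred(Z)+36.
\]
If $k\geq 4$, then moreover $(k-3)Nu<24\dim\HFred(Z)$.
\end{corollary}

\begin{corollary}\label{cor:lspace}
In the situation of Theorem \ref{thm:rank}, suppose that $Z$ is an L-space. Then either at most two of $p_1,\dots,p_m,u$ exceed $1$, or those that do are $2$, $3$ and $5$.
\end{corollary}

\noindent\textbf{Remark}: The exception in Corollary \ref{cor:lspace} occurs in the Poincar\'e sphere. For $Z=S^3$, the corollary says that Theorem \ref{thm:classical} persists under homology cobordism, except possibly at the slopes $\pm30$, $\pm15/2$, $\pm10/3$ and $\pm6/5$. We do not know whether these exceptions occur in $S^3$. Our method does not detect summands that are integer homology spheres.

\medskip

Next, we allow $Z$ to have homology. Some of it may now reappear in a summand, since a torus knot lying in a ball has a surgery $Z\#L(p,q)\#L(q,p)$. This example shows that the inequality $|Y_3|>|Z|$ below cannot be relaxed. We have not tried to optimize the constant $10^4$.

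\begin{theorem}\label{thm:rational}
Let $Y$ and $Z$ be rational homology spheres, with $Y$ obtained by surgery on a knot in $Z$. Suppose that $Y$ is homology cobordant to $Y_1\#Y_2\#Y_3$, where $|Y_1|,|Y_2|\geq 10^4|Z|$. If $|Y_3|>|Z|$, or if the surgery is not integral, then
\[
|Y|\leq 10^4\dim\HFred(Z).
\]
\end{theorem}

Put $C(Z)=10^4|Z|+100\sqrt{\dim\HFred(Z)}$.

\begin{corollary}\label{cor:large}
Suppose a rational homology sphere $Y_1\#\cdots\#Y_m$ is obtained by surgery on a knot in a rational homology sphere $Z$. Then $|Y_j|\geq C(Z)$ for at most two indices $j$, and for at most one if the surgery is not integral.
\end{corollary}

Scharlemann \cite{Scharlemann} proved that a crossing change on the unknot never produces a composite knot. Corollary \ref{cor:large} gives an asymptotic form of this for every knot. Here $Z_K$ denotes the double branched cover of $K$.

\begin{corollary}\label{cor:crossing}
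If a crossing change turns a knot $K\subset S^3$ into $K_1\#K_2$, then
\[
\min\{\det K_1,\det K_2\}<C(Z_K).
\]
For an alternating or quasi-alternating knot $K$, the right-hand side is $10^4\det K$.
\end{corollary}

The proofs start from the fact that the $d$-invariants of a connected sum are a sum of periodic functions, whose differences cancel over a period. This technique is used by Bodish and DeYeso \cite[Theorem 3.1]{BD}, and related uses of additivity appear in \cite{KL,Meier,ME}. Differences of $d$-invariants along the class of a knot also occur in \cite{NW,LL}. Following Rasmussen \cite{Rasmussen}, who treated knots in L-spaces, we apply the mapping cone formula to the dual knot. We show that in general these differences determine a graded root, in the sense of N\'emethi \cite{Nemethi}, that bounds $\HFred(Z)$ from below. The main new step is to solve the resulting integer minimization problem, whose optimum is the graded root of a Brieskorn sphere.

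\section*{Organization}

Section \ref{sec:background} collects the results that we quote. Section \ref{sec:integer} treats integer homology spheres and Section \ref{sec:rational} treats rational ones. Homology cobordisms are smooth and have integer coefficients, and Floer homology is taken over $\F=\Z/2\Z$. We write $x_+=\max\{x,0\}$ and $x_-=\max\{-x,0\}$, and $\binom z2=z(z-1)/2$ for every integer $z$.

\section{Background}\label{sec:background}

\subsection{$\Spinc$ Structures and the $d$-invariants}

Let $Y$ be a rational homology sphere. We identify $H^2(Y;\Z)$ with $H_1(Y;\Z)$. This group acts freely and transitively on $\Spinc(Y)$, and conjugation satisfies $\overline{\s+x}=\overline\s-x$. The module $HF^+(Y,\s)$ is the sum of a \emph{tower} $\F[U,U^{-1}]/U\F[U]$, whose lowest degree is $d(Y,\s)$, and a finite dimensional part $\HFred(Y,\s)$. The total dimension $\dim\HFred(Y)$ does not depend on the orientation, and $Y$ is an \emph{L-space} if it is zero.

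We need the following facts from \cite{OSd}. The $d$-invariant is unchanged by conjugation, additive under connected sum, and invariant under $\Spinc$ homology cobordism. If $Y$ bounds a simply connected $X$ and $\mathfrak t\in\Spinc(X)$, then
\begin{equation}\label{eq:congruence}
d(Y,\mathfrak t|_Y)\equiv \frac{c_1(\mathfrak t)^2-\sigma(X)}{4}\pmod 2.
\end{equation}
For $\kappa\in H_1(Y;\Z)$, define
\[
F_{Y,\kappa}(\s)=\tfrac12\big(d(Y,\s+\kappa)-d(Y,\s)\big).
\]

\begin{lemma}\label{lem:F}
Let $\kappa$ have order $p$, and put $F=F_{Y,\kappa}$.
\begin{enumerate}
\item $F(\overline\s-\kappa)=-F(\s)$ for all $\s$.
\item $\sum_{n=0}^{p-1}F(\s+n\kappa)=0$ for all $\s$.
\item As $\s$ ranges over $\Spinc(Y)$, the values $F(\s)$ modulo $1$ are equidistributed over a coset of $\frac1p\Z/\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from conjugation invariance, and the sum in the second telescopes. For the third, lift $x\in H^2(Y;\Z)$ and $\kappa$ to $\tilde x,\tilde\kappa\in H^2(X;\Z)$. By \eqref{eq:congruence}, we have $F(\s+x)-F(\s)\equiv\tilde x\cdot\tilde\kappa \pmod 1$. Up to sign this is the linking number of $x$ and $\kappa$. The linking form is non-singular, so this homomorphism of $x$ has image $\frac1p\Z/\Z$.
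\end{proof}

A homology cobordism from $Y$ to $Y_1\#\cdots\#Y_m$ identifies $H_1(Y;\Z)$ with $\bigoplus H_1(Y_j;\Z)$ and $\Spinc(Y)$ with $\prod\Spinc(Y_j)$, compatibly with conjugation. Write $\kappa=(\kappa_1,\dots,\kappa_m)$, $\s=(\s_1,\dots,\s_m)$ and $F_j=F_{Y_j,\kappa_j}$. Then
\begin{equation}\label{eq:split}
F_{Y,\kappa}(\s)=F_1(\s_1)+\cdots+F_m(\s_m).
\end{equation}

\subsection{The Mapping Cone Formula}\label{subsec:cone}

A standard cabling argument \cite{Gordon} lets us work with integral surgeries only.

\begin{lemma}\label{lem:cable}
Let $Y$ be obtained from $Z$ by surgery along a slope at distance $u\geq1$ from the meridian. Then $Z$ is an integral surgery on a knot $J\subset Y\#L$, where $L$ is a lens space with $|L|=u$, or $L=S^3$ if $u=1$. The component of $[J]$ in $H_1(L;\Z)$ is a generator.
\end{lemma}

\begin{proof}
Let $T$ be the boundary of a tubular neighborhood of the knot, and let $\gamma\subset T$ be a curve of the given slope. Surgery on $\gamma$ with the framing given by $T$ is integral. It attaches a $2$-handle along $\gamma$ to each side of $T$, and glues the results along their boundary spheres. The two sides become punctured copies of $Y$ and $L$. The dual knot $J$ is the union of the two cocores, so it is the connected sum of a knot in $Y$ with a core of $L$.
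\end{proof}

Now let $J$ be an oriented knot in a rational homology sphere $Y$, with meridian $\mu$ and class $\kappa\in H_1(Y;\Z)$. Let $\lambda$ be a longitude such that the surgery $Z=Y_\lambda(J)$ is a rational homology sphere. The rational linking number $\epsilon$ of $\lambda$ with $J$ is $\pm|Z|/|Y|$. Reversing the orientations of $Y$ and $Z$ changes its sign and does not affect any of our statements, so we always assume that
\[
\epsilon=|Z|/|Y|.
\]
We will also use that $H_1(Y;\Z)/\langle\kappa\rangle$ is a quotient of $H_1(Z;\Z)$. Indeed, it is the first homology of the exterior of $J$ modulo both $\mu$ and $\lambda$.

Let $\Xi$ be the set of relative $\Spinc$ structures of $J$, on which $H_1(Y\setminus J;\Z)$ acts freely and transitively. Each $\xi\in\Xi$ has an underlying $\s(\xi)\in\Spinc(Y)$ and an Alexander grading $a(\xi)\in\mathbb Q$. The map $\xi\mapsto\s(\xi)$ is equivariant, its fibers are the $\mu$-orbits, and
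\[
a(\xi+\mu)=a(\xi)+1,\qquad \s(\xi+\lambda)=\s(\xi)+\kappa,\qquad a(\xi+\lambda)=a(\xi)+\epsilon.
\]
The $\lambda$-orbits in $\Xi$ correspond bijectively to the elements of $\Spinc(Z)$. The next theorem is \cite[Theorem 6.1]{OSrat}, with gradings as in \cite{HL}.

\begin{theorem}[\cite{OSrat,HL}]\label{thm:cone}
There are graded complexes $A_\xi$ and $B_\xi$ of $\F[U]$-modules, and chain maps $v_\xi:A_\xi\to B_\xi$ and $h_\xi:A_\xi\to B_{\xi+\lambda}$, with the following properties.
\begin{enumerate}
\item $H_*(B_\xi)\cong HF^+(Y,\s(\xi))$ with its absolute grading. The module $H_*(A_\xi)$ contains a tower, which $v_\xi$ and $h_\xi$ map onto the towers of their targets.
\item $v_\xi$ has degree $0$ and $h_\xi$ has degree $-2a(\xi)$.
\item Let $O$ be the $\lambda$-orbit corresponding to $\mathfrak t\in\Spinc(Z)$. Shift the gradings of the summands so that
\[
D=\sum_{\xi\in O}(v_\xi+h_\xi):\bigoplus_{\xi\in O}A_\xi\longrightarrow\bigoplus_{\xi\in O}B_\xi
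\]
is homogeneous. Then the homology of the mapping cone of $D$ is isomorphic to $HF^+(Z,\mathfrak t)$ as a relatively graded $\F[U]$-module.
\end{enumerate}
\end{theorem}

\subsection{Graded Roots and Brieskorn Spheres}

Let $\Delta:\Z\to\Z$ tend to $\pm\infty$ as $n\to\pm\infty$. Define $\tau:\Z\to\Z$ by $\tau(0)=0$ and $\tau(n+1)-\tau(n)=\Delta(n)$. For $t\in\Z$, let $\nu(t)$ be the number of maximal intervals of consecutive integers in the finite set $\{n:\tau(n)\leq t\}$. These intervals are the vertices of the graded root of $\tau$. Its reduced rank is
\[
R(\Delta)=\sum_{t\geq\min\tau}\big(\nu(t)-1\big),
\]
which is unchanged if we translate the argument of $\Delta$. For $b\in\Z$, put
\[
E(\Delta,b)=\sum_{n<b}\Delta(n)_++\sum_{n\geq b}\Delta(n)_-.
\]

\begin{lemma}\label{lem:root}
We have $E(\Delta,b)=R(\Delta)+\tau(b)-\min\tau$. In particular, $R(\Delta)=\min_bE(\Delta,b)$. If $\Delta(n+M)=\Delta(n)+1$ for all $n$, then
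\[
E(\Delta,b)=\sum_{n=b}^{b+M-1}\binom{\Delta(n)}2.
\]
\end{lemma}

\begin{proof}
Since $E(\Delta,b+1)-E(\Delta,b)=\Delta(b)$, it is enough to prove the first formula when $\tau(b)=\min\tau$. Fix $t\geq\tau(b)$. Exactly one interval of $\{\tau\leq t\}$ contains $b$. Those to its left correspond to the $n<b$ with $\tau(n)\leq t<\tau(n+1)$, and those to its right correspond to the $n\geq b$ with $\tau(n+1)\leq t<\tau(n)$. Summing over $t$ gives $R(\Delta)=E(\Delta,b)$.

For the last formula, let $b\leq n<b+M$. On the residue class of $n$ modulo $M$, the function $\Delta$ takes each integer value once, and the values at positions $\geq b$ are the integers $\geq\Delta(n)$. Now apply the identity
\begin{equation}\label{eq:binomial}
\sum_{i<z}i_++\sum_{i\geq z}i_-=\binom z2,
\end{equation}
which holds for every integer $z$.
\end{proof}

Let $p_1,\dots,p_m\geq2$ be pairwise coprime, with $m\geq3$ and product $M$. There are unique integers $e_0$ and $0<\omega_j<p_j$ with $e_0+\sum\omega_j/p_j=-1/M$, and $\omega_j$ is prime to $p_j$. Put
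\[
\Delta_\Sigma(n)=1-e_0n-\sum_{j=1}^m\left\lceil\frac{n\omega_j}{p_j}\right\rceil.
\]

\begin{theorem}[\cite{Nemethi}, see also \cite{CK}]\label{thm:nemethi}
$\dim\HFred(\Sigma(p_1,\dots,p_m))=R(\Delta_\Sigma)$.
\end{theorem}

The cited papers use only $n\geq0$. This gives the same graded root, because $\Delta_\Sigma(n)\leq 1+n/M$ and so $\Delta_\Sigma(n)\leq0$ for $n<0$. Writing $\{x\}$ for the fractional part of $x$, we have
\begin{equation}\label{eq:sawtooth}
\Delta_\Sigma(n)=\frac{n-c_0}{M}+\sum_{j=1}^m g_j(n),\qquad g_j(n)=\frac{p_j-1}{2p_j}-\left\{\frac{-n\omega_j}{p_j}\right\},
\end{equation}
for a constant $c_0$. The function $g_j$ is $p_j$-periodic. Over one period it takes each of the values $\frac1{p_j}\big(i-\frac{p_j-1}2\big)$, $0\leq i<p_j$, exactly once. So it has mean zero and $|g_j|<\frac12$.

\section{Connected Sums from Integer Homology Spheres}\label{sec:integer}

In this section we prove Theorem \ref{thm:rank} and its corollaries.

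\subsection{A Graded Root from the $d$-invariants}

We keep the notation of Subsection \ref{subsec:cone} and write $F=F_{Y,\kappa}$. The next proposition holds for all rational homology spheres $Y$ and $Z$, and we use it again in Section \ref{sec:rational}.

\begin{proposition}\label{prop:root}
Let $\xi\in\Xi$, and let $\mathfrak t\in\Spinc(Z)$ correspond to its $\lambda$-orbit. The function
\[
\Delta_\xi(n)=a(\xi)+n\epsilon+F(\s(\xi)+n\kappa)
\]
takes integer values, and $\dim\HFred(Z,\mathfrak t)\geq R(\Delta_\xi)$.
\end{proposition}

\begin{proof}
Abbreviate the subscript $\xi+n\lambda$ to $n$, and put $d_n=d(Y,\s(\xi)+n\kappa)$. On towers, $v_n$ and $h_n$ act as $U^{V_n}$ and $U^{H_n}$ for some integers $V_n,H_n\geq0$. By Theorem \ref{thm:cone}(2), the tower of $A_n$ starts in degree $d_n-2V_n$, and
\[
d_n-2V_n-2(a(\xi)+n\epsilon)=d_{n+1}-2H_n.
\]
Hence $\Delta_\xi(n)=H_n-V_n$ is an integer. Since $F$ is bounded and $\epsilon>0$, the functions $\tau$ and $\nu$ associated with $\Delta_\xi$ are defined.

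Shift the grading of $B_n$ so that its tower starts in degree $2\tau(n)$. Shift the grading of $A_n$ so that its tower starts in degree
\[
2\tau(n)-2V_n=2\tau(n+1)-2H_n.
\]
Then $D$ preserves degrees. Fix $t\geq\min\tau$ and let $S=\{n:\tau(n)\leq t\}$. If $n\in S$ or $n+1\in S$, then the tower of $A_n$ is non-zero in degree $2t$. There are $|S|+\nu(t)$ such $n$. On homology, $D$ sends these tower classes into the degree $2t$ part of the towers of the $B_n$, which has dimension $|S|$. So the kernel of $D_*$ has dimension at least $\nu(t)$ in degree $2t$.

The homology of the mapping cone surjects onto $\ker D_*$. Thus $HF^+(Z,\mathfrak t)$ has dimension at least $\nu(t)$ in the corresponding degree. Its tower accounts for at most one dimension there. Summing over $t$ proves the claim.
\end{proof}

\subsection{Brieskorn Spheres Are Minimal}

Theorem \ref{thm:rank} will follow from Proposition \ref{prop:root} and the following arithmetic statement.

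\begin{proposition}\label{prop:minimal}
Let $p_1,\dots,p_m\geq2$ be pairwise coprime, with $m\geq 3$ and product $M$. Let $c\in\frac12\Z$, and let $f_j:\Z\to\mathbb R$ be $p_j$-periodic functions with $f_j(2c-n)=-f_j(n)$. If
\[
\Delta(n)=\frac{n-c}{M}+\sum_{j=1}^mf_j(n)
\]
is an integer for every $n$, then $R(\Delta)\geq R(\Delta_\Sigma)$.
\end{proposition}

\begin{proof}
We first compare the two functions modulo $1$. Each $f_j$ has mean zero, by its symmetry. Summing $\Delta$ over $0\leq n<M$ therefore shows that $c\equiv\frac{M-1}2\pmod 1$. The same holds for the constant $c_0$ in \eqref{eq:sawtooth}. After translating $\Delta$, we may assume that $c=c_0$.

Put $\delta_j=f_j-g_j$, so that $\delta=\sum\delta_j=\Delta-\Delta_\Sigma$ takes integer values. By the Chinese remainder theorem we can vary $n$ modulo $p_j$ while fixing it modulo the other $p_l$. So $\delta_j$ is constant modulo $1$. Since $\delta_j$ has mean zero, the constant lies in $\frac1{p_j}\Z/\Z$. These constants sum to zero and the $p_j$ are pairwise coprime, so each of them is zero. Thus every $\delta_j$ takes integer values. It follows that $g_j(n)+g_j(2c-n)$ is an integer, and its absolute value is less than $1$. Therefore
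\begin{equation}\label{eq:odd}
g_j(2c-n)=-g_j(n)\qquad\text{and}\qquad\delta_j(2c-n)=-\delta_j(n).
\end{equation}

By Lemma \ref{lem:root}, it suffices to prove that $E(\Delta,b)\geq E(\Delta_\Sigma,b)$ for every $b$. Let $I=\{b,\dots,b+M-1\}$. The same lemma gives
\[
2E(\Delta,b)-2E(\Delta_\Sigma,b)=\sum_{n\in I}\delta(n)\big(\delta(n)+2\Delta_\Sigma(n)-1\big).
\]
Over $I$, each $\delta_j$ is orthogonal to the constants. It is also orthogonal to every $p_l$-periodic function with $l\neq j$. So the right-hand side is $\sum_jT_j$, where
\[
T_j=\sum_{n\in I}\delta_j(n)\Big(\delta_j(n)+2g_j(n)+\frac{2n}M\Big).
\]
We show that each $T_j$ is non-negative.

Fix $j$, and write $p=p_j$, $P=M/p$ and $I_j=\{b,\dots,b+p-1\}$. The set $I$ consists of $P$ translates of $I_j$ by multiples of $p$. They contribute equally to $T_j$, because $\delta_j$ has mean zero. For $n\in I_j$, let $n'\in I_j$ be the element congruent to $2c-n$ modulo $p$. The map $n\mapsto n'$ is an involution, so \eqref{eq:odd} gives $\sum_{I_j}\delta_j(n)n'=-\sum_{I_j}\delta_j(n)n$. Hence
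\[
T_j=P\sum_{n\in I_j}\delta_j(n)\big(\delta_j(n)+x(n)\big),\qquad x(n)=2g_j(n)+\frac{n-n'}M.
\]
For $l\neq j$, the progression $n,n+p,\dots,n+(P-1)p$ meets every residue class modulo $p_l$ equally often. So $g_l$ sums to zero along it, and \eqref{eq:sawtooth} and \eqref{eq:odd} give
\[
Px(n)=\sum_{i=0}^{P-1}\big(\Delta_\Sigma(n+ip)-\Delta_\Sigma(n'+ip)\big)\in\Z.
\]
On the other hand,
\[
|Px(n)|\leq 2P|g_j(n)|+\frac{|n-n'|}p<P+1.
\]
Thus $|x(n)|\leq1$. Since $\delta_j(n)$ is an integer, every term of $T_j$ is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lemma \ref{lem:cable}, $Z$ is an integral surgery on a knot $J$ in $Y=Z_{\pm N/u}(K)\#L$. The manifold $Y$ is homology cobordant to $Y_1\#\cdots\#Y_m\#L$. Summands with trivial first homology contribute zero to \eqref{eq:split}, so we ignore them. Rename the remaining summands $Y_1,\dots,Y_m$, including $L$ if $u>1$, and let $p_1,\dots,p_m$ now denote their orders. We must show that $\dim\HFred(Z)\geq\dim\HFred(\Sigma(p_1,\dots,p_m))$, and we may assume that $m\geq3$.

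Since $H_1(Z;\Z)=0$, the class $\kappa=[J]$ generates $H_1(Y;\Z)$. So the $p_j$ are pairwise coprime, $\kappa_j$ has order $p_j$, and $\epsilon=1/M$ with $M=p_1\cdots p_m$. Choose $\xi\in\Xi$, and put $\s=\s(\xi)$ and $c=-Ma(\xi)$. By \eqref{eq:split},
\[
\Delta_\xi(n)=\frac{n-c}M+\sum_{j=1}^m f_j(n),\qquad f_j(n)=F_j(\s_j+n\kappa_j).
\]
This is an integer by Proposition \ref{prop:root}, and $f_j$ is $p_j$-periodic.

Choose $r\in\Z$ with $\overline\s-\kappa=\s+r\kappa$. Lemma \ref{lem:F}(1) gives $f_j(r-n)=-f_j(n)$ for each $j$. Then $(r-2c)/M=\Delta_\xi(0)+\Delta_\xi(r)$ is an integer. So $2c$ is an integer congruent to $r$ modulo $M$, and $f_j(2c-n)=-f_j(n)$. Propositions \ref{prop:root} and \ref{prop:minimal} and Theorem \ref{thm:nemethi} now give
\[
\dim\HFred(Z)\geq R(\Delta_\xi)\geq R(\Delta_\Sigma)=\dim\HFred(\Sigma(p_1,\dots,p_m)).\qedhere
\]
\end{proof}

\subsection{Slope Bounds}

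\begin{lemma}\label{lem:size}
Let $p_1,\dots,p_m\geq 2$ be pairwise coprime, with $m\geq3$ and product $M$. Then
\[
\dim\HFred(\Sigma(p_1,\dots,p_m))\geq\frac M{24}\Big(m-2-\sum_{j=1}^m\frac1{p_j^2}\Big)-\frac1{12}\sum_{j=1}^mp_j.
\]
\end{lemma}

\begin{proof}
Fix $b$ and let $I=\{b,\dots,b+M-1\}$. The function $\ell(n)=\frac1M\big(n-b-\frac{M-1}2\big)$ has mean zero on $I$. By \eqref{eq:sawtooth}, $\Delta_\Sigma-\frac12$ differs from $\ell+\sum g_j$ by a constant. Since $2\binom z2=(z-\frac12)^2-\frac14$, Lemma \ref{lem:root} gives
\[
2E(\Delta_\Sigma,b)\geq\sum_{n\in I}\Big(\ell(n)+\sum_jg_j(n)\Big)^2-\frac M4.
\]
The $g_j$ are pairwise orthogonal over $I$, and
\[
\sum_I\ell^2=\frac{M^2-1}{12M},\qquad\sum_Ig_j^2=\frac M{12}\Big(1-\frac1{p_j^2}\Big).
\]
Splitting $I$ into periods of $g_j$ and applying the Cauchy--Schwarz inequality, we also get
\[
\Big|\sum_I\ell g_j\Big|=\Big|\sum_{i=0}^{p_j-1}g_j(b+i)\,\frac{i-(p_j-1)/2}{p_j}\Big|\leq\frac{p_j^2-1}{12p_j}.
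\]
Therefore
\[
2E(\Delta_\Sigma,b)\geq\frac M{12}\Big(m-2-\sum_j\frac1{p_j^2}\Big)-\frac16\sum_jp_j+\Big(\sum_j\frac1{6p_j}-\frac1{12M}\Big).
\]
The last bracket is positive. Minimize over $b$ and apply Theorem \ref{thm:nemethi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slopes}]
Let $q_1<\dots<q_k$ be those of $p_1,\dots,p_m,u$ that exceed $1$. Their product is $M=Nu$. Put $\rho=\dim\HFred(Z)$. Theorem \ref{thm:rank} lets us bound $\rho$ from below by Lemma \ref{lem:size}.

Suppose $k\geq4$. Then $\sum q_j^{-2}<\frac{\pi^2}6-1<\frac23$. Also $M/q_j\geq k!$, so $2\sum q_j/M\leq 2k/k!\leq\frac13$. Hence $24\rho>(k-3)M$, which gives both claims.

For $k=3$, the bound reads
\[
\rho\geq\frac M{24}\Big(1-\Big(\frac1{q_1}+\frac1{q_2}+\frac1{q_3}\Big)^2\Big).
\]
If $(q_1,q_2)\neq(2,3)$, the sum of reciprocals is at most $\frac12+\frac15+\frac17=\frac{59}{70}$, and we get $M\leq83\rho$. If $(q_1,q_2)=(2,3)$ and $q_3\geq7$, then
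\[
\rho\geq\frac{11M}{864}-\frac5{12}-\frac1{4q_3},
\]
which gives $M\leq79\rho+36$. In the remaining case, $M=30$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lspace}]
If three or more of the numbers exceed $1$, then $Nu\leq36$ by Corollary \ref{cor:slopes}. The only product of three or more pairwise coprime integers greater than $1$ in this range is $2\cdot3\cdot5$.
\end{proof}

\section{Connected Sums from Rational Homology Spheres}\label{sec:rational}

The orders of the summands need no longer be coprime, and there are now several $\lambda$-orbits. We deal with both issues by averaging over $\Spinc(Y)$.

\subsection{Summand Bounds}

Let $Z$ be an integral surgery on $J\subset Y$, as in Subsection \ref{subsec:cone}. Suppose that $Y$ is homology cobordant to $Y_1\#Y_2\#Y_3$, and let $p_j$ be the order of $\kappa_j$. We regard $F=F_1+F_2+F_3$ as a random variable on $\Spinc(Y)$ with the uniform measure, and write $\E$ for expectation. The $F_j$ are independent. By Lemma \ref{lem:F}(1), each is symmetric about $0$. Put
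\[
e=\E\big[(|F|-1)_+\big].
\]

\begin{lemma}\label{lem:average}
We have
\[
\dim\HFred(Z)\geq|Y|\,e-\frac{|Z|}2(p_1+p_2+p_3)(1+e).
\]
\end{lemma}

\begin{proof}
In each $\lambda$-orbit, choose the element $\xi$ with $0\leq a(\xi)<\epsilon$. Let $\tau_\xi$ be the function associated with $\Delta_\xi$. By Proposition \ref{prop:root} and Lemma \ref{lem:root},
\begin{equation}\label{eq:twosums}
\dim\HFred(Z)\geq\sum_\xi E(\Delta_\xi,0)-\sum_\xi\big(\tau_\xi(0)-\min\tau_\xi\big),
\end{equation}
where both sums run over these $|Z|$ representatives.

Consider the first sum. We have $n\geq0$ exactly when $a(\xi+n\lambda)\geq0$. So each $\zeta\in\Xi$ contributes the positive part of $a(\zeta)+F(\s(\zeta))$ if $a(\zeta)<0$, and its negative part otherwise. As $\zeta$ runs over the fiber above a fixed $\s$, the number $a(\zeta)+F(\s)$ takes each integer value once. It is at least $\lceil F(\s)\rceil$ exactly when $a(\zeta)\geq0$. By \eqref{eq:binomial},
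\[
\sum_\xi E(\Delta_\xi,0)=\sum_{\s\in\Spinc(Y)}\binom{\lceil F(\s)\rceil}2\geq|Y|\,e,
\]
since $\binom{\lceil x\rceil}2\geq(|x|-1)_+$ for every real $x$.

For the second sum, fix $\xi$ and put $\s=\s(\xi)$. The term $a(\xi)+i\epsilon$ of $\Delta_\xi(i)$ is non-negative for $i\geq0$ and negative for $i<0$. So for every $n$,
\[
\tau_\xi(0)-\tau_\xi(n)\leq\tfrac12\big(d(Y,\s)-d(Y,\s+n\kappa)\big)\leq\frac12\sum_{j=1}^3\sum_{i=0}^{p_j-1}\big|F_j(\s_j+i\kappa_j)\big|.
\]
The second inequality uses additivity of $d$, and the fact that the oscillation of a periodic sequence is at most half of its total variation over a period. The right-hand side depends only on the coset $\s+\langle\kappa\rangle$. Since $H_1(Y\setminus J;\Z)$ acts transitively on $\Xi$, every such coset lies under the same number of $\lambda$-orbits. The second sum in \eqref{eq:twosums} is therefore at most
\[
\frac{|Z|}2\sum_{j=1}^3p_j\,\E|F_j|.
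\]
Finally, the $F_j$ are independent with mean zero, so Jensen's inequality gives $\E|F_j|\leq\E|F|\leq1+e$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $\sigma=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}$ is less than $1$, then $e\geq\frac1{192}(1-\sigma)^4$.
\end{lemma}

\begin{proof}
By symmetry and independence, $F$ is distributed as $\sum\pm|F_j|$ with independent uniform signs. The three signs agree with probability $\frac14$, so
\[
e\geq\tfrac14\,\E\big[(|F_1|+|F_2|+|F_3|-1)_+\big].
\]
Let $\eta_j$ be further independent random variables, uniform on $[-\frac1{2p_j},\frac1{2p_j}]$. By Lemma \ref{lem:F}(3), $F_j+\eta_j$ is uniformly distributed modulo $1$. Let $X_j$ be its distance to the nearest integer. Then the $X_j$ are independent and uniform on $[0,\frac12]$, and $|F_j|\geq X_j-\frac1{2p_j}$. With $s=\frac12(1-\sigma)\in(0,\frac12)$, we obtain
\[
e\geq\frac14\,\E\Big[\Big(s-\sum_{j=1}^3\big(\tfrac12-X_j\big)\Big)_+\Big]=\frac14\cdot8\cdot\frac{s^4}{24}=\frac{(1-\sigma)^4}{192}.\qedhere
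\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Apply Lemma \ref{lem:cable}, and replace $Y$ by $Y\#L$ and $Y_3$ by $Y_3\#L$. This does not decrease $|Y|$, and $Z$ is now an integral surgery on a knot $J\subset Y$.

The group $H_1(Y_j;\Z)/\langle\kappa_j\rangle$ is a quotient of $H_1(Y;\Z)/\langle\kappa\rangle$, and hence of $H_1(Z;\Z)$. So $p_j\geq|Y_j|/|Z|$, and in particular $p_1,p_2\geq10^4$. We also have $p_3\geq2$. This is clear if $|Y_3|>|Z|$. If the original surgery was not integral, it holds because $\kappa_3$ projects to a generator of $H_1(L;\Z)\neq0$. Lemma \ref{lem:tail} now gives
\[
e\geq\frac{(0.4998)^4}{192}>3\cdot10^{-4}.
\]
Since $p_j\leq|Y_j|$ and $|Y_3|\geq2$, we have
\[
\frac{|Z|}{2|Y|}(p_1+p_2+p_3)\leq\frac{|Z|}2\Big(\frac1{|Y_2||Y_3|}+\frac1{|Y_1||Y_3|}+\frac1{|Y_1||Y_2|}\Big)<10^{-4}.
\]
By Lemma \ref{lem:average},
\[
\dim\HFred(Z)\geq|Y|\big(e-10^{-4}(1+e)\big)\geq10^{-4}|Y|.\qedhere
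\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:large}]
Suppose that $|Y_1|,|Y_2|\geq C(Z)$, and that either a third summand has order at least $C(Z)$ or the surgery is not integral. Combine all summands other than $Y_1$ and $Y_2$ into one, which may be $S^3$. Theorem \ref{thm:rational} gives $C(Z)^2\leq10^4\dim\HFred(Z)$, contradicting the definition of $C(Z)$.
\end{proof}

\subsection{Crossing Changes}

\begin{proof}[Proof of Corollary \ref{cor:crossing}]
The double branched cover of a knot is a rational homology sphere whose order is the determinant. By the Montesinos trick \cite{Montesinos}, $Z_{K_1\#K_2}=Z_{K_1}\#Z_{K_2}$ is obtained from $Z_K$ by surgery on a knot, along a slope at distance two from the meridian. Corollary \ref{cor:large} gives the inequality. If $K$ is alternating or quasi-alternating, then $Z_K$ is an L-space \cite{OSdouble}, so $C(Z_K)=10^4\det K$.
\end{proof}

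\end{document}
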